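\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\Ex{{\mathbb{E}}}
\def\Pb{{\mathbb{P}}}
\def\bbR{{\mathbb{R}}}
\def\calC{{\mathcal{C}}}
\def\calD{{\mathcal{D}}}
\def\calE{{\mathcal{E}}}
\def\calF{{\mathcal{F}}}
\def\calG{{\mathcal{G}}}
\def\calN{{\mathcal{N}}}
\def\calP{{\mathcal{P}}}
\def\calR{{\mathcal{R}}}
\def\bY{{\mathbf{Y}}}
\def\by{{\mathbf{y}}}
\def\poly{{\mathrm{poly}}}
\def\law{{\mathrm{law}}}
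\def\eps{\varepsilon}
\def\Ot{{\widetilde O}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\delay}[1]{\calD_P(#1)}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{Efficient Sequential Change Detection\\ is Equivalent to Efficient Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the detection of a change from a known distribution to an unknown one by procedures of limited computational cost. A common design fits a predictor to a sliding window and accumulates its log-likelihood ratios in a CuSum recursion. We prove that, for independent observations, this design is essentially without loss of generality. Any detector with average run length $\gamma$ and Lorden delay $d$ can be converted into a predictor whose drift is nearly $\log(\gamma/d)/d$. The window is $O(d)$ for bounded likelihood ratios, and longer by a logarithmic factor when they have a second moment. The detector is used only as a subroutine, and the overhead is polynomial in $d$, in $\log\gamma$ and in that moment. It follows that the first-order delays attainable in polynomial time are exactly those given by the drifts of polynomial-time predictors. In particular, Lorden's bound is efficiently attainable if and only if the post-change class is efficiently learnable under Kullback--Leibler loss. Up to logarithmic factors, the equivalence extends to the second-order term, including its dependence on the dimension. For Gaussian mean shifts, every detector yields an estimator of the mean from $O(d)$ samples, so hardness of estimation implies lower bounds on delay.
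\end{abstract}

\section{Introduction}

Quickest change detection (QCD) asks for an alarm soon after the distribution of a data stream has changed, subject to a lower bound $\gamma$ on the mean time to a false alarm \cite{TNB,PH}. Suppose first that the pre-change law $Q$ and the post-change law $P$ are both known. Then speed of detection and speed of computation are not in conflict. Page's CuSum recursion \cite{Page} needs one likelihood ratio per observation and is exactly optimal \cite{Moustakides}, with a delay asymptotic to Lorden's bound $\log\gamma/\KL PQ$ \cite{Lorden}.

If $P$ is only known to lie in a class, the same asymptotic delay is attained under regularity conditions by maximizing or averaging the likelihood over the class \cite{Lorden,Lai}. These operations can be infeasible, particularly in high dimensions. The resulting tension between computation and statistical performance is surveyed in \cite{WangXie}. One response is to design a tractable statistic for each model, as is done for sparse mean shifts in \cite{XieSiegmund,CWS}. A more generic response, going back to \cite{RS}, is to predict each observation from earlier ones and to use the prediction in place of $P$ \cite{LP05,LP08,Cao,XMX,LV}. Halme, Poor and Koivunen \cite{HPK} recently gave a general form of this approach. They assume predictors whose Kullback--Leibler (KL) loss from $w$ samples is $O(w^{-\beta})$, together with a condition on the overshoot. Their PM-CuSum procedure then exceeds Lorden's bound by $O((\log\gamma)^{1-\beta})$ if $\beta<1$, and by $O((\log\log\gamma)^2)$ if $\beta=1$.

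These results show that efficient prediction is sufficient for efficient detection. They leave two basic questions open:
\begin{enumerate}
\item[1)] Is prediction necessary, or can an efficient detector of some other design be much quicker than every CuSum driven by an efficient predictor?
\item[2)] When $P$ cannot be learned efficiently, what takes the place of $\KL PQ$ in Lorden's bound?
\end{enumerate}
There is reason to doubt that prediction is necessary. A detector reports one bit, whereas a predictor describes a distribution, and in many high-dimensional models testing appears to be computationally much easier than estimation \cite{SW}.

In this paper we answer both questions with one reduction. It extracts a predictor from an arbitrary detector, in polynomial time and from about as many observations as the detector needs to raise its alarm. A detector that accumulates evidence $\log\gamma$ in $d$ observations is thereby made to reveal nearly $(\log\gamma)/d$ nats of information about the next one.

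Several earlier results are related. Ramdas \cite{Ramdas} studies the universality of e-detectors \cite{SRR}, a class much larger than the CuSum recursions considered here. Without limits on computation, a test can be turned into a sequence of one-step bets by taking conditional expectations under $Q$; see e.g.\ \cite{KvM}. Estimating these expectations by direct simulation means waiting for false alarms, at a cost exponential in $\log\gamma$. In complexity theory, Yao's hybrid argument \cite{Yao} converts a distinguisher into a weak next-bit predictor. Equivalences in the same spirit relate pseudoentropy to hardness in KL divergence \cite{VZ}, and refutation to learning \cite{Vadhan,KL,DG}. Reductions of this kind allow polynomial losses, whereas in QCD the number of samples is the delay itself and has to be preserved. Error exponents of efficient tests are studied in \cite{Meyer,YHK}. Reductions in the direction opposite to ours, from estimators to one-sided tests, are used in \cite{Li}. We are not aware of an earlier efficient reduction from detection to prediction that nearly preserves both the false alarm exponent and the sample size.

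\subsubsection*{Contributions}
\begin{itemize}
\item We construct the \emph{replacement predictor}. It turns any statistic $\Phi$ of $n$ observations with $\Ex_Q e^{\Phi}\le1$ into a one-step predictor with drift nearly $\Ex_P\Phi/n$, using polynomially many evaluations of $\Phi$ (Theorem~\ref{thm:core}).
\item We show that every detector is matched by a sliding-window CuSum with polynomial overhead. The delay grows by a constant or logarithmic factor at the original false alarm level, and the delay per unit of $\log\gamma$ is essentially preserved at higher levels (Theorem~\ref{thm:main}).
\item We characterize the first-order and second-order delays of polynomial-time procedures in terms of polynomial-time prediction (Theorems~\ref{thm:first} and \ref{thm:second}). Up to logarithmic factors, the KL-loss assumption of \cite{HPK} is necessary for the delay obtained there.
\item For Gaussian mean shifts we convert detectors into estimators (Theorem~\ref{thm:gauss}). Conditionally on a hardness hypothesis for estimation, this determines the exponent of the best polynomial-time delay for detecting an emerging submatrix.
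\end{itemize}

Section~\ref{sec:form} sets up the problem. Section~\ref{sec:red} describes the reduction and states the main results. Section~\ref{sec:ex} contains applications and an example in which the equivalence fails for dependent data. Section~\ref{sec:concl} lists limitations and open problems. The proofs are in Appendix~\ref{app}.

\subsubsection*{Notation}
Logarithms are natural. We write $\Ex_\nu^P$ for expectation when the law changes to $P$ at time $\nu$, and $\Ex_\infty$, $\Pb_\infty$ when there is no change. Under $\Ex_P$ and $\Pb_P$ all observations are i.i.d.\ from $P$, and similarly for $Q$. Expectations also average over the internal randomness of algorithms. We put $Z_{<i}=(Z_1,\dots,Z_{i-1})$ and $Z_{\le i}=(Z_1,\dots,Z_i)$. The symbol $\poly(\cdot)$ stands for a quantity bounded by a polynomial in its arguments.

\section{Problem formulation}\label{sec:form}

The observations $X_1,X_2,\dots$ are independent and take values in a standard Borel space. They have the known law $Q$ before an unknown time $\nu$, and an unknown law $P\ll Q$ from time $\nu$ on. We write
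\[
\Lambda=\frac{dP}{dQ},\qquad I_P=\KL PQ=\Ex_P\log\Lambda,
\]
and assume $0<I_P<\infty$. A \emph{procedure} is a program with a memory state. At time $t$ it reads $X_t$, updates its state, possibly using fresh random numbers, and decides whether to stop. We identify it with its stopping time $T$. The $\sigma$-algebra $\calF_t$ is generated by the observations and random numbers up to time $t$. We use three criteria.

\medskip\noindent\textbf{False Alarm Criterion.} The average run length (ARL) is $\Ex_\infty T$, and $\calC_\gamma=\{T:\Ex_\infty T\ge\gamma\}$.

\medskip\noindent\textbf{Delay Criterion.} We use Lorden's delay \cite{Lorden},
\[
\delay T=\sup_{\nu\ge1}\ \operatorname{ess\,sup}\ \Ex_\nu^P\big((T-\nu+1)^+\mid\calF_{\nu-1}\big).
\]

\noindent\textbf{Cost Criterion.} A procedure has cost at most $c$ if its program length, its memory and its number of operations per observation are all at most $c$. The cost of any other algorithm is defined likewise, per call. We count arithmetic operations, comparisons, exponentials, logarithms and random draws, and we ignore rounding. Programs may contain precomputed constants, such as thresholds, which must not depend on $P$. Whenever a cost bound $c$ is assumed, we also assume that a sample from $Q$ can be generated at cost $c$.

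\subsection{Predictors and the predictive CuSum}

A \emph{predictor with window $w$} is a randomized algorithm that takes past observations $\by=(y_1,\dots,y_w)$ and a new observation $x$, and returns a real score $\ell(\by,x)$ such that
\begin{equation}\label{eq:valid}
\Ex_Q\, e^{\ell(\by,X)}\le1\qquad\text{for every }\by.
\end{equation}
The basic example is $\ell=\log(\hat p(x|\by)/q(x))$, where $\hat p$ is a predictive density and $q$ is the density of $Q$. Conversely, averaging $e^{\ell(\by,x)}$ over the internal randomness gives a function $\hat\Lambda(x|\by)$ that is a predictive (sub)density with respect to $Q$. The definition thus differs from that of \cite{HPK} mainly in allowing the likelihood ratio to be evaluated by unbiased simulation.

The conditional drift, the \emph{drift} and the \emph{KL-loss} of a predictor are
\[
\delta_P(\by)=\Ex_P\,\ell(\by,X),\qquad \bar\delta_P=\Ex_P\,\delta_P(Y_1,\dots,Y_w),\qquad \calR_P=I_P-\bar\delta_P .
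\]
By Jensen's inequality, $\delta_P(\by)\le I_P$, and $\calR_P$ is an upper bound on the expected KL divergence from $P$ to the predictive distribution.

The \emph{predictive CuSum} uses the scores $\ell_t=\ell((X_{t-w},\dots,X_{t-1}),X_t)$, with $\ell_t=0$ for $t\le w$, and is defined by
\begin{equation}\label{eq:cusum}
S_0=0,\qquad S_t=\max\{S_{t-1},0\}+\ell_t,\qquad \widehat T_b=\inf\{t:S_t>b\}.
\end{equation}
The following bounds are obtained by standard arguments, cf.\ \cite{XMX,HPK}.

\begin{lemma}\label{lem:cusum}
For every predictor and $b>0$, $\Ex_\infty\widehat T_b\ge e^b$. If moreover $\ell\le\ell_{\max}$, and $\mu=\Ex_P\min\{\delta_P(Y_1,\dots,Y_w),\rho\}>0$ for some $\rho$, then
\[
\delay{\widehat T_b}\le\frac{b+\ell_{\max}+w\rho}{\mu}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cusum}.
\end{proof}

Taking $\rho=I_P$ gives $\mu=\bar\delta_P$. When the drift is much smaller than $I_P$, a smaller $\rho$ is needed to exclude predictors that owe their drift to rare windows.

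\section{From detectors to predictors}\label{sec:red}

\subsection{The replacement predictor}

Let $n\ge3$. A \emph{block statistic} is a possibly randomized function $\Phi(x_1,\dots,x_n)$, with values in an interval of length $B\ge1$, such that
\begin{equation}\label{eq:block}
\Ex_Q\,e^{\Phi(X_1,\dots,X_n)}\le1 .
\end{equation}
Later, $\Phi$ will count the alarms of a detector. For now we assume only that it can be evaluated. The one condition on $P$ is that very large likelihood ratios contribute little to $I_P$. For $L\ge1$ let
\begin{equation}\label{eq:tail}
\calP(L,n)=\big\{P:\ \Ex_P\big(\ind{\{\log\Lambda>L\}}\log\Lambda\big)\le n^{-2}\big\}.
\end{equation}
This class contains every $P$ with $\Lambda\le e^L$. Since $x\le e^{x-L/2}$ for $x>L$, we also have
\begin{equation}\label{eq:chi}
\Ex_Q\Lambda^2\le M\quad\Longrightarrow\quad P\in\calP\big(2\log(Mn^2),\,n\big).
\end{equation}
For a shift of a standard Gaussian vector by $\theta$, one has $\Ex_Q\Lambda^2=e^{\norm\theta^2}$ in every dimension.

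The construction starts from a block of real post-change observations, on which $\Phi$ is large. It replaces them one at a time by synthetic observations $Z_1,Z_2,\dots$. At step $i$, let $f_i(x)$ be the average of $\Phi$ when the first $i-1$ entries are synthetic, entry $i$ is $x$, and the other entries are resampled from the window. The next synthetic observation is drawn from an approximation of the distribution proportional to $e^{f_i}dQ$. This tilt resists any decrease of $\Phi$. By \eqref{eq:block}, however, a sequence that keeps $\Phi$ large must be far from an i.i.d.\ sample from $Q$. The tilts are therefore forced to carry information about $P$, and we use the tilt at a random step as the prediction.

Algorithm~\ref{alg} gives the details. It has an integer parameter $a\ge2$, and we set
\begin{equation}\label{eq:par}
w=(a+1)n,\qquad m=\lceil e^Ln^2\rceil,\qquad R=\lceil n^2B^2\log m\rceil .
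\end{equation}

\begin{algorithm}[H]
\small
\caption{Replacement predictor}\label{alg}
\begin{algorithmic}[1]
\Require Window $Y_1,\dots,Y_w$; new observation $x$.
\State Permute the window uniformly at random. Draw $i^*$ uniformly from $\{1,\dots,n\}$.
\For{$i=1,\dots,i^*$}
\State Let $H_i=Y_{(a+1)i}$, and let the \emph{pool} be $\bY_i=(Y_{(a+1)i+1},\dots,Y_w)$.
\State Independently for $r=1,\dots,R$, draw an ordered sample $\bY^{(r)}$ of size $n-i$ without replacement from the pool, and a random seed $\xi_r$ for $\Phi$. Define
\[
f_i(\cdot)=\frac1R\sum_{r=1}^R\Phi\big(Z_{<i},\,\cdot\,,\bY^{(r)};\xi_r\big).
\]
\State Set $V_1=H_i$ if $i<i^*$, and $V_1=x$ if $i=i^*$. Draw $V_2,\dots,V_m$ i.i.d.\ from $Q$.
\State Compute $u_j=m\,e^{f_i(V_j)}\big/\sum_{l=1}^m e^{f_i(V_l)}$ for $j=1,\dots,m$.
\State If $i<i^*$, set $Z_i=V_j$ with probability $u_j/m$.
\EndFor
\State \Return a score computed from the last weights $u_1,\dots,u_m$ as in Theorem~\ref{thm:core}.
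\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:core}
Let $\Phi$ be a block statistic and $L\ge1$. With each of the following choices, Algorithm~\ref{alg} is a predictor that evaluates $\Phi$ at most $nmR$ times, and the stated bound holds for every $P\in\calP(L,n)$.
\begin{enumerate}
\item[(i)] Let $1/n\le\eps\le1/2$ and $a=\lceil3L/\eps\rceil$. Put $v_j=\eps+(1-\eps)\min\{u_j,e^{2L}\}$ and $\ell=\log(mv_1/\sum_jv_j)$. Then $\log\eps\le\ell\le2L+\log(1/\eps)$, and for every $\rho\in(0,\infty]$,
\[
\Ex_P\min\{\delta_P(Y_1,\dots,Y_w),\rho\}\ \ge\ \Ex_P\min\Big\{\frac{(1-\eps)\Phi}{n},\rho\Big\}-\frac7n .
\]
\item[(ii)] Let $a=\lceil L+\log n\rceil$ and $\ell=\log(\frac1n+(1-\frac1n)u_1)$. Then
\[
\calR_P\le\frac{5\,(nI_P-\Ex_P\Phi+7)}{n}.
\]
\item[(iii)] Let $a=2$ and $\ell=\log u_1$. Then the predictive density, which uses $3n$ observations, satisfies
\[
\Ex_P\int\Big(\sqrt{\Lambda}-\sqrt{\hat\Lambda(\cdot|Y_1,\dots,Y_{3n})}\Big)^2dQ\le\frac{nI_P-\Ex_P\Phi+4}{n}.
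\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:core}.
\end{proof}

The main difficulty is overfitting. A single window is reused in all evaluations of $\Phi$, and $\Phi$ is arbitrary, so the synthetic observations may memorize the window. The proof tracks the KL divergence of the synthetic sequence and the remaining pool jointly from a product law. By exchangeability, whatever has been memorized about $H_i$ has also been memorized about each of the other $a$ observations discarded with it. Discarding them lowers the joint divergence by enough to pay for the overfitting.

\begin{remark}
Replacing coordinates one at a time is the hybrid argument \cite{Yao}. Steering them by estimated conditional expectations is also used in algorithmic concentration of measure \cite{EMM}. The weights $u_j$ are those of the contrastive score of \cite{InfoNCE}. Bounding overfitting by mutual information is due to \cite{RZ,XR}, and the way the Hellinger distance arises in (iii) follows \cite{Zhang}. The new ingredient is Lemma~\ref{lem:potential}, in which the information terms cancel, so that they never have to be bounded.
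\end{remark}

\subsection{Matching an arbitrary detector}

An ARL constraint does not bound the probability of an early false alarm. The next lemma, a variant of an argument of Lai \cite{Lai}, removes this obstacle by restarting the detector from a suitable state.

\begin{lemma}\label{lem:state}
For every $T\in\calC_\gamma$ and $n\ge1$ there is a memory state such that the run length $\tau$ of $T$ started from this state satisfies $\Pb_Q(\tau\le n)\le n/\gamma$, and $\Ex_P\tau\le\delay T$ for all $P$.
\end{lemma}

This state does not depend on $P$, and it is stored in the predictor as a constant. If $\Pb_\infty(T\le n)\le n/\gamma$, as for CuSum rules with threshold $\log\gamma$, the initial state will do. Applying Theorem~\ref{thm:core}(i) to the number of alarms in $n$ observations answers question 1).

\begin{theorem}\label{thm:main}
Let $T\in\calC_\gamma$ have cost at most $c$. Let $d,L\ge1$, $0<\eps\le1/22$ and $n=\lceil d/\eps\rceil$, and suppose that $b_0=\log(\gamma/(2n))\ge1$. There is a predictor with window at most $8Ld/\eps^2$ and cost $\poly(c,n,e^L,\log\gamma)$ with the following property. For every $P\in\calP(L,n)$ with $\delay T\le d$,
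\begin{equation}\label{eq:maindrift}
\bar\delta_P\ge(1-11\eps)\frac{b_0}{\delay T},
\end{equation}
and for every $b>0$ its predictive CuSum has ARL at least $e^b$ and
\begin{equation}\label{eq:maindelay}
\delay{\widehat T_b}\le(1+22\eps)\,\frac{b}{b_0}\,\delay T+\frac{33\,Ld}{\eps^3}.
\end{equation}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:state} and the theorem are proved in Appendix~\ref{app:main}.
\end{proof}

Take $\eps=1/22$, $b=\log\gamma$ and $\gamma\ge4n^2$. Then the predictive CuSum meets the same false alarm constraint as $T$ and has delay $O(Ld)$. This is $O(d)$ for bounded likelihood ratios and $O(d\log(Md))$ under \eqref{eq:chi}. For larger thresholds the last term of \eqref{eq:maindelay} becomes negligible, while the cost stays the same. No optimality of $T$ is assumed. The theorem therefore also covers the regime in which $d$ samples are far too few to learn $P$.

If the detectors are close to optimal, the predictor is accurate at the corresponding rate.

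\begin{theorem}\label{thm:loss}
Let $N\ge3$ and $J\ge1$ be integers, let $L\ge1$, and let $T_j\in\calC_{e^j}$, $j=1,\dots,J$, have cost at most $c$. There is a predictor with window at most $(L+\log N+2)N$ and cost $\poly(c,J,N,e^L)$ with the following property. If $P\in\calP(L,N)$, $NI_P\le J$, $r\ge0$ and $\delay{T_j}\le(j+r)/I_P$ for all $j$, then
\[
\calR_P\le\frac{15\,\big(r+8+\log(1+JN)\big)}{N}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:loss}.
\end{proof}

\subsection{Procedures of polynomial cost}

We now consider a sequence of problems $(Q_k,\calP_k)$, where $k$ is a size parameter such as the dimension. Algorithms may depend on $k$. All bounds are required to hold uniformly in $k$ and $P\in\calP_k$.

\begin{assumption}\label{ass}
A sample from $Q_k$ can be generated at cost $\poly(k)$. Moreover, $\Ex_{Q_k}\Lambda^2\le M$ for all $P\in\calP_k$, where $e\le M=\poly(k)$.
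\end{assumption}

\begin{theorem}[First order]\label{thm:first}
Let Assumption~\ref{ass} hold, and let the numbers $I^*_P$ satisfy $1/\poly(k)\le I^*_P\le I_P$. The following are equivalent, where the polynomials may depend on $\eps$.
\begin{enumerate}
\item[(a)] For each $\eps>0$ there are procedures $T_\gamma\in\calC_\gamma$, $\gamma\ge e$, of cost $\poly(k,\log\gamma)$ with
\[
\delay{T_\gamma}\le(1+\eps)\frac{\log\gamma}{I^*_P}+\poly(k).
\]
\item[(b)] For each $\eps>0$ there is a predictor with window and cost $\poly(k)$ and with drift $\bar\delta_P\ge(1-\eps)I^*_P$.
\item[(c)] Statement (a) holds for a predictive CuSum with threshold $\log\gamma$ and cost $\poly(k)$.
\end{enumerate}
\end{theorem}

This answers question 2). For polynomial-time procedures, the KL divergence in Lorden's bound is replaced by the drift that a polynomial-time predictor can attain. With $I_P^*=I_P$, the theorem says that Lorden's bound is efficiently attainable exactly when the class is efficiently learnable under KL-loss.

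In the next theorem, $\kappa$ plays the role of the number of samples needed to begin learning $P$. The notation $\Ot$ hides constants and powers of $\log(2k+\log\gamma)$ in (a), and of $\log(2k+w)$ in (b).

\begin{theorem}[Second order]\label{thm:second}
Let Assumption~\ref{ass} hold, and let $I_P$ be bounded away from zero. Let $0<\beta\le1$ be fixed and $1\le\kappa=\kappa_k\le\poly(k)$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are procedures $T_\gamma\in\calC_\gamma$, $\gamma\ge e$, of cost $\poly(k,\log\gamma)$ with
\[
\delay{T_\gamma}\le\frac{\log\gamma}{I_P}+\Ot\big(\kappa^\beta(\kappa+\log\gamma)^{1-\beta}\big).
\]
\item[(b)] For each $w\ge1$ there is a predictor with window $w$, cost $\poly(k,w)$ and $\calR_P=\Ot((\kappa/w)^\beta)$.
\item[(c)] Statement (a) holds for PM-CuSum, that is, for the recursion \eqref{eq:cusum} driven by a Fixed Share mixture \cite{HW} of predictors with dyadic windows.
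\end{enumerate}
\end{theorem}
\begin{proof}
Both theorems are proved in Appendix~\ref{app:equiv}.
\end{proof}

The implication from (b) to (c) in Theorem~\ref{thm:second} is essentially the delay theorem of \cite{HPK}. We include a proof because we need uniformity in $k$, and because the overshoot assumption made there can be dropped under Assumption~\ref{ass}. The new implication is from (a) to (b). It shows that no efficient procedure can improve the exponent of $\log\gamma$, or the dependence on $k$, by more than logarithmic factors unless PM-CuSum can do so as well with other efficient predictors.

\section{Applications and examples}\label{sec:ex}

\subsection{Gaussian mean shifts}

Let $Q$ be the standard Gaussian law on $\bbR^k$ and $P_\theta$ its shift by $\theta\ne0$. The detector may exploit any structure in $\theta$, such as sparsity or low rank. In this model the reduction has no logarithmic loss in the sample size, and it produces an ordinary point estimator.

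\begin{theorem}\label{thm:gauss}
Let $T\in\calC_\gamma$ have cost at most $c$, let $d,A\ge1$, and put $n=\lceil2d\rceil$. There is an estimator $\hat\theta$ that uses $7n$ observations, has cost $\poly(c,k,d,A,\log\gamma)$, and satisfies
\[
\Ex_{P_\theta}\norm{\hat\theta-\theta}^2\le\norm\theta^2-\frac{\log(\gamma/n)-32}{8n}
\]
for every $\theta$ with $\norm\theta\le A$ and $\calD_{P_\theta}(T)\le d$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

Computational barriers to estimation therefore give lower bounds on delay, even where testing at a fixed level is easy.

\begin{example}[An emerging submatrix]
The observations are $k\times k$ matrices with independent standard Gaussian noise. After the change, an unknown $s\times s$ submatrix has mean $1/s$, so that $\norm\theta=1$. Let $s=\lceil k^\alpha\rceil$ with $1/2<\alpha<1$, and let $\log\gamma=k^z$ with $z>0$.

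A CuSum applied to the sum of all entries has delay $O((k/s)^2\log\gamma)$. A second efficient rule sums the observations over consecutive blocks of length $n$, and stops when the operator norm of a sum exceeds $\sqrt n(2\sqrt k+\sqrt{2\log\gamma})$. By Gaussian concentration it belongs to $\calC_\gamma$, and for a suitable $n$ it has delay $O(k+\log\gamma)$. Polynomial cost thus suffices for delay $O(k^{\zeta})$, where
\[
\zeta=\min\{z+2-2\alpha,\ \max\{1,z\}\}.
\]

The best constant estimator of $\theta$ has squared error $1-(s/k)^2$. Consider the following hypothesis: for every $\eta>0$, no estimator of polynomial cost that uses $k^{1-\eta}$ observations has worst-case error at most $1-k^\eta(s/k)^2$ for infinitely many $k$. This is unproved. It is a quantitative form of the conjectured hardness of submatrix recovery. In the symmetric version of the model and in the same regime, low-degree polynomials are known not to improve on constant estimators of the support \cite{SW}.

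Under the hypothesis, $\zeta$ is the smallest exponent attainable at polynomial cost. Indeed, let $z<1$, and suppose that the worst-case delay is at most $k^{\zeta-2\eta}$ for a small $\eta>0$. For large $k$, the estimator of Theorem~\ref{thm:gauss} uses at most $k^{1-\eta}$ observations. Its error is below one by a constant times $k^{z-\zeta+2\eta}\ge k^{2\alpha-2+2\eta}$, contrary to the hypothesis. For $z\ge1$, the claim follows from the same theorem because the error is nonnegative.

In contrast, running one CuSum for each submatrix gives delay $O(s\log k+\log\gamma)$ at exponential cost. Under the hypothesis, efficiency therefore costs a power of $k$ in delay whenever $3\alpha-2<z<1$.
\end{example}

\subsection{Two examples from cryptography}

Both examples use truncation of scores. If $\Ex_Q\Lambda^2\le M$, then the Cauchy--Schwarz inequality, the bound $(x^+)^2\le e^x$ and \eqref{eq:valid} give
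\begin{equation}\label{eq:trunc}
\Ex_P(\ell-t)^+\le\sqrt{Me^{-t}} .
\end{equation}
Truncating $\ell$ to $[-t,t]$ thus lowers its drift by at most $\sqrt{Me^{-t}}$, and it raises $\Ex_Qe^\ell$ by at most $e^{-t}$.

\begin{example}[Lorden's constant can be out of reach]
Let $Q$ be uniform on $\{0,1\}^{k+2}$. After the change, $X=(A,\langle A,s\rangle\oplus E,E')$. Here $A$ is uniform on $\{0,1\}^k$, the vector $s$ is unknown, and $E,E'$ are independent Bernoulli$(1/4)$ variables. Noisy parities are a classical obstacle to learning distributions \cite{Kearns}. We have $I_P=2I_0$, where $I_0$ is the divergence of Bernoulli$(1/4)$ from Bernoulli$(1/2)$. A CuSum on the last bit attains $I^*_P=I_0$.

Make the usual assumption that, for uniform $s$, polynomially many pairs $(A,\langle A,s\rangle\oplus E)$ cannot be distinguished from uniform ones at polynomial cost. Substituting uniform pairs then changes the expectation of an efficient truncated score by $o(1)$. After the substitution, the expectation is at most $I_0+e^{-t}$. As $t$ is arbitrary, every efficient predictor has drift at most $I_0+o(1)$ for some $s$. By Theorem~\ref{thm:first}, the best first-order delay that can be guaranteed for all $s$ at polynomial cost is exactly twice Lorden's bound.
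\end{example}

\begin{example}[Independence cannot be dropped]\label{ex:dep}
Let the pre-change observations be fair bits. Assume that there is a generator $G:\{0,1\}^k\to\{0,1\}^{k^2}$ of polynomial cost whose output is indistinguishable from uniform at polynomial cost. After the change, the stream consists of independent blocks $(G(S),S)$ with $S$ uniform. This construction is familiar from the study of next-bit pseudoentropy \cite{HRV}.

Put $j=\lceil\log_2(2\gamma)/k^2\rceil$, and stop when the last $j(k^2+k)$ bits form $j$ valid blocks. A false alarm has probability at most $1/(2\gamma)$ at each time, so the ARL is at least $\gamma$. The delay is at most $(1+1/k)\log_2(2\gamma)+k^2+k$, which corresponds to a drift close to $\log2$.

Now take any predictor of polynomial cost. Its expected score is at most $o(1)$ at each of the first $k^2$ positions of a block, as one sees by truncating it and replacing $G(S)$ with a uniform string. At the other $k$ positions its expected score is at most $\log 2$. Its average drift is therefore at most $o(1)$, and \eqref{eq:maindrift} fails by an unbounded factor.
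\end{example}

\section{Conclusion}\label{sec:concl}

We have shown that a predictor can be extracted efficiently from any change detector for independent observations, with nearly the same sample size and nearly the same rate of accumulating evidence. The design of polynomial-time detectors thus reduces to the design of polynomial-time predictors. The reduction is exact at first order and loses only logarithmic factors at second order.

The reduction is a structural result and is not meant to be run in practice. Its cost is a polynomial of high degree, and the constants have not been optimized. For a detector that satisfies only an ARL constraint, Lemma~\ref{lem:state} shows that a good starting state exists but does not compute it. The cost also contains the factor $e^L$, so the results do not cover changes in which a single observation carries much more than $\log k$ nats.

It would be interesting to know whether the factor $L$ in \eqref{eq:maindelay} can be removed, and what the best constant is. Example~\ref{ex:dep} leaves room for an extension to rapidly mixing data. Finally, Algorithm~\ref{alg} uses $Q$ only through samples, which may help in treating an unknown pre-change law.

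\appendix
\section{Omitted Proofs}\label{app}

We use the chain rule, convexity and the data processing inequality for KL divergence. We also use the Donsker--Varadhan inequality: for probability measures $\mu,\mu'$ and $\psi\in L^1(\mu)$,
\begin{equation}\label{eq:DV}
\int\psi\,d\mu\le\KL{\mu}{\mu'}+\log\int e^\psi d\mu'.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:cusum} (predictive CuSum)}\label{app:cusum}

Let $M_0=0$ and $M_t=(1+M_{t-1})e^{\ell_t}$. Then $M_t\ge e^{S_t}$ for $t\ge1$, and by \eqref{eq:valid} the process $M_t-t$ is a $\Pb_\infty$-supermartingale. If $\widehat T_b$ is almost surely finite, optional stopping and Fatou's lemma give $\Ex_\infty\widehat T_b\ge\Ex_\infty M_{\widehat T_b}\ge e^b$. Otherwise the ARL is infinite.

For the delay, let $\ell'_j=\ell_{\nu+w+j-1}$ for $j\ge1$. The conditional drift of $\ell'_j$ is $\delta_j=\delta_P(X_{\nu+j-1},\dots,X_{\nu+w+j-2})$. Let $\tau$ be the first $j$ with $\ell_1'+\dots+\ell_j'>b$. Then $\tau$ is independent of $\calF_{\nu-1}$, and $\widehat T_b-\nu+1\le\tau+w$.

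Put $\tau'=\min\{\tau,N\}$ for an integer $N$. The event $\{\tau'+w\ge j\}$ belongs to $\calF_{\nu+j-2}$, so it is independent of $\delta_j$. Hence
\[
\mu\,\Ex(\tau'+w)=\Ex\sum_{j\le\tau'+w}\min\{\delta_j,\rho\}\le\Ex\sum_{j\le\tau'}\delta_j+w\rho=\Ex\sum_{j\le\tau'}\ell'_j+w\rho\le b+\ell_{\max}+w\rho .
\]
Let $N\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:core} (replacement predictor)}\label{app:core}

The function $f_{i^*}$ does not depend on $x$. If $x$ is drawn from $Q$, the last candidates $V_1,\dots,V_m$ are i.i.d.\ given $f_{i^*}$. By symmetry, $u_1$ and $mv_1/\sum_jv_j$ then have mean one. All three scores therefore satisfy \eqref{eq:valid} with equality. The range of the score in (i) follows from $\eps\le v_1\le e^{2L}$ and $\eps\le\frac1m\sum_jv_j\le1$.

Fix $P\in\calP(L,n)$ and let $\Gamma=\{x:\log\Lambda(x)\le L\}$. By \eqref{eq:tail}, $P(\Gamma^c)\le1/(Ln^2)$. Since $\log m\le L+1+2\log n$ and $n\ge3$,
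\begin{equation}\label{eq:small}
P(\Gamma^c)\le\frac1{n^2},\qquad P(\Gamma^c)\log m\le\frac{2+2\log n}{n^2}\le\frac{1.4}{n}.
\end{equation}

To handle the truncation in (i), we allow a slightly more general law for the window. Let $\calE$ be a permutation-invariant set of windows with $\pi=P^w(\calE)>0$. In this subsection, $\Ex$ without a subscript refers to a window $\bY_0=(Y_1,\dots,Y_w)$ with law $P^w(\cdot\mid\calE)$. This law is exchangeable, so the initial permutation can be ignored. The law of each $Y_j$ is at most $P/\pi$.

Consider the \emph{full run}, in which each of the $n$ steps uses $V_1=H_i$ and generates $Z_i$. With the candidates $V_2,\dots,V_m$ of step $i$, define
\[
U_i(x)=\frac{m\,e^{f_i(x)}}{e^{f_i(x)}+\sum_{j=2}^me^{f_i(V_j)}}\le m .
\]
Given $i^*=i$, the final weight $u_1$ in Algorithm~\ref{alg} is distributed as $U_i(x)$. Let
\[
\calG_i=\sigma(Z_{<i},\bY_i),\qquad P_i=\law(H_i\mid\calG_i),\qquad\lambda_i=\Ex\,\KL{P_i}{P}.
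\]
The number $\lambda_i$ measures how much is known about $H_i$ when $f_i$ is formed.

\begin{lemma}[Scores on the replaced observations]\label{lem:potential}
The numbers $\lambda_i$ are finite, and
\begin{equation}\label{eq:potential}
\sum_{i=1}^n\big(\Ex\log U_i(H_i)-a\lambda_i\big)\ \ge\ \Ex\,\Phi(Y_1,\dots,Y_n)-\log\frac1\pi-\frac{3.4}{\pi}.
\end{equation}
\end{lemma}

\begin{proof}
The law of $(Z_{\le i},\bY_i)$ is invariant under permutations of $\bY_i$. This follows by induction on $i$. The property at $i-1$ makes the law of $(Z_{<i},H_i,\bY_i)$ invariant under permutations of $\bY_i$, and the random rule that generates $Z_i$ from this triple is symmetric in $\bY_i$.

For $0\le i\le n$, let $F_i$ be the expectation of $\Phi$, with a fresh seed, at $Z_{\le i}$ followed by $n-i$ distinct entries of $\bY_i$. By the invariance, the choice of entries does not matter. Let
\[
K_i=D\big(\law(Z_{\le i},\bY_i)\,\big\|\,Q^i\otimes P^{(a+1)(n-i)}\big).
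\]
Then $F_0=\Ex\,\Phi(Y_1,\dots,Y_n)$ and $K_0=\log(1/\pi)$. By \eqref{eq:block} and \eqref{eq:DV},
\begin{equation}\label{eq:end}
F_n\le K_n .
\end{equation}
We bound the increments of $K_i-F_i$. Suppose that $K_{i-1}<\infty$. The steps below show in turn that $\lambda_i$ and $K_i$ are finite.

\smallskip\emph{Step 1: the change in $F_i$.} The observation $H_i$ and the entries of $\bY^{(r)}$ are $n-i+1$ distinct entries of $\bY_{i-1}$. Hence $\Ex f_i(H_i)=F_{i-1}$.

Let $\bar f_i(x)$ be the mean of $f_i(x)$ over the resampling and the seeds of step $i$, so that $\Ex\bar f_i(Z_i)=F_i$. Condition on $\calG_i$ and $V_1,\dots,V_m$. Each $f_i(V_j)-\bar f_i(V_j)$ is then an average of $R$ independent centered variables with range at most $B$. By Hoeffding's lemma, the maximum over $j$ has expectation at most $B\sqrt{(\log m)/(2R)}\le1/n$. Since $Z_i$ is one of the $V_j$,
\begin{equation}\label{eq:step1}
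\Ex f_i(Z_i)-\Ex f_i(H_i)\le F_i-F_{i-1}+\frac1n .
\end{equation}

\smallskip\emph{Step 2: the effect of discarding $a+1$ observations.} Let $K_i'$ be the divergence of $\law(Z_{<i},\bY_i)$ from $Q^{i-1}\otimes P^{(a+1)(n-i)}$. By the chain rule,
\[
K_{i-1}=K_i'+\sum_{j=(a+1)(i-1)+1}^{(a+1)i}\Ex\,D\big(\law(Y_j\mid Z_{<i},Y_{j+1},\dots,Y_w)\,\big\|\,P\big).
\]
By convexity, the $j$th term is at least $\Ex\,\KL{\law(Y_j\mid\calG_i)}{P}$. This equals $\lambda_i$, because $Y_j$ and $H_i$ can be exchanged within $\bY_{i-1}$. The chain rule also gives $K_i=K_i'+A_i$, where $A_i=\Ex\,\KL{\law(Z_i\mid\calG_i)}{Q}$. Therefore
\begin{equation}\label{eq:step2}
K_i\le K_{i-1}-(a+1)\lambda_i+A_i .
\end{equation}

\smallskip\emph{Step 3: the information added by $Z_i$.} Condition on $\calG_i$ and on the resampled positions and seeds that define $f_i$. The additional conditioning can only increase $A_i$. It leaves the conditional law of $H_i$ equal to $P_i$.

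Shuffle the candidates uniformly, which does not change the law of $Z_i$. The law $\mu$ of the shuffled candidates has density $\frac1m\sum_j\frac{dP_i}{dQ}(x_j)$ at $(x_1,\dots,x_m)$ with respect to $Q^m$. Given the candidates, index $j$ is selected with probability $u_j/m$. If instead the candidates had law $Q^m$ and the index were uniform, the selected candidate would have law $Q$. Data processing and the chain rule thus bound the conditional divergence of $Z_i$ from $Q$ by $\KL\mu{Q^m}$ plus the expected logarithm of the selected weight. That logarithm equals $\log U_i(H_i)+f_i(Z_i)-f_i(H_i)$. Hence
\begin{equation}\label{eq:step3}
A_i\le\Ex\,\KL\mu{Q^m}+\Ex\log U_i(H_i)+\Ex f_i(Z_i)-\Ex f_i(H_i).
\end{equation}

Write $g=dP_i/dP$ and $\eta=e^L/m\le n^{-2}$. The density of $\mu$ is symmetric, so its expected logarithm can be computed from the unshuffled candidates. Jensen's inequality over $V_2,\dots,V_m$ gives
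\[
\KL\mu{Q^m}\le\int\log\Big(1+\frac{g\Lambda}{m}\Big)dP_i\le\int g\log(1+\eta g)\,dP+\int(\log\Lambda-L)^+dP_i .
\]
For every $t\ge0$,
\[
t\log(1+\eta t)\le(t\log t-t+1)+6\eta t .
\]
Indeed, for $t\le6$ the left side is at most $6\eta t$ and the bracket is nonnegative. For $t>6$ we have $1+\eta t\le t/e$, since $\eta\le1/9$. The first integral on the right is therefore at most $\KL{P_i}P+6\eta$. The second has expectation at most $1/(\pi n^2)$ by \eqref{eq:tail}, because the law of $H_i$ is at most $P/\pi$. Thus
\begin{equation}\label{eq:step3b}
\Ex\,\KL\mu{Q^m}\le\lambda_i+\frac{7}{\pi n^2}.
\end{equation}

Combining \eqref{eq:step1}--\eqref{eq:step3b}, we obtain
\[
K_i-F_i\le K_{i-1}-F_{i-1}+\Ex\log U_i(H_i)-a\lambda_i+\frac1n+\frac7{\pi n^2}.
\]
Sum over $i$, and use \eqref{eq:end} and $1+7/n\le3.4$.
\end{proof}

The terms $a\lambda_i$ in \eqref{eq:potential} allow us to pass from $H_i$ to an independent observation $X\sim P$. Let $\Theta_i$ consist of $Z_{<i}$, $\bY_i$, the positions and seeds defining $f_i$, and the candidates $V_2,\dots,V_m$ of step $i$. The divergence of $\law(\Theta_i,H_i)$ from $\law(\Theta_i,X)$ is $\lambda_i$. Let $\psi$ be a function determined by $\Theta_i$, with $\psi(H_i)$ integrable. Applying \eqref{eq:DV} to $\psi/a$ and using $\log t\le t-1$ gives
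\begin{equation}\label{eq:transfer}
\Ex\,\psi(H_i)-a\lambda_i\le a\,\Ex\big(e^{\psi(X)/a}-1\big).
\end{equation}
We prove the three parts in order of increasing length. For (iii) and (ii), take $\calE$ to be the whole space, so that $\pi=1$ and $H_i\sim P$.

\subsubsection*{Part (iii)}
With $\psi=\log(U_i/\Lambda)$ and $a=2$, inequality \eqref{eq:transfer} reads
\[
2-2\,\Ex\int\sqrt{U_i\Lambda}\,dQ\le I_P-\big(\Ex\log U_i(H_i)-2\lambda_i\big).
\]
Average over $i$ and apply Lemma~\ref{lem:potential}. The density $\hat\Lambda$ is the conditional mean of $U_{i^*}$ given the input window. By concavity of the square root, the averaged left side is at least $2-2\,\Ex\int(\hat\Lambda\Lambda)^{1/2}dQ$. This is the expected squared Hellinger distance in (iii).

\subsubsection*{Part (ii)}
Let $\tilde U_i=\frac1n+(1-\frac1n)U_i$ and $t=\tilde U_i(X)/\Lambda(X)$. The KL-loss given $i^*=i$ is $\Ex(-\log t)$. On $\{X\in\Gamma\}$ we have $t\ge e^{-L}/n\ge e^{-a}$. For $t\ge e^{-a}$,
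\begin{equation}\label{eq:elem2}
-\log t\le-5a(t^{1/a}-1)+4(t-1).
\end{equation}
To see this, note that the right side minus the left side vanishes at $t=1$, as does its derivative. Its second derivative is $t^{-2}(5(1-1/a)t^{1/a}-1)$, which is positive because $a\ge3$ and $10/(3e)>1$.

Since $\Ex\,t\le\Ex\int\tilde U_i\,dQ=1$, we have $\Ex(\ind\Gamma(X)(t-1))\le P(\Gamma^c)$. Next, apply \eqref{eq:transfer} with $\psi=\ind\Gamma\log(\tilde U_i/\Lambda)$. We have $\log\tilde U_i\ge\log U_i-1/(n-1)$, and $\log(\tilde U_i/\Lambda)\le\log m$ on $\Gamma^c$. With \eqref{eq:small}, this gives
\[
\Ex\big(\ind\Gamma(X)\,a(t^{1/a}-1)\big)\ge\Ex\log U_i(H_i)-a\lambda_i-I_P-\frac{1.5}n-\frac{1.4}n .
\]
On $\{X\notin\Gamma\}$ we have $-\log t\le\log\Lambda(X)+\log n$, which contributes at most $(1+\log n)/n^2$. Together with \eqref{eq:elem2}, these bounds yield
\[
\Ex(-\log t)\le5\Big(I_P-\Ex\log U_i(H_i)+a\lambda_i+\frac{2.9}n\Big)+\frac{5+\log n}{n^2}.
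\]
Summing over $i$ and applying Lemma~\ref{lem:potential}, we get $n\calR_P\le5(nI_P-\Ex_P\Phi+6.3)+2.1$. This implies (ii).

\subsubsection*{Part (i)}
We first show that, for all $u\ge0$,
\begin{equation}\label{eq:elem1}
\log\big(\eps+(1-\eps)\min\{u,e^{2L}\}\big)\ge(1-\eps)\big(a(u^{1/a}-1)-e^{-L}(u-e^{2L})^+\big).
\end{equation}
Both sides vanish at $u=1$. On $(0,e^{2L})$, the derivative of the left side minus the right side has the sign of $\chi(u)=u^{1-1/a}-\eps-(1-\eps)u$. The function $\chi$ is concave, $\chi(1)=0$, and
\[
e^{-2L}\chi(e^{2L})\ge-2L/a+\eps(1-e^{-2})>0 .
\]
Hence $\chi\le0$ on $[0,1]$ and $\chi\ge0$ on $[1,e^{2L}]$, which proves \eqref{eq:elem1} for $u\le e^{2L}$. Beyond this point the left side is constant. The right side is nonincreasing there, since $u^{1/a-1}\le e^{-L}$.

Now let $i^*=i$ and $x=X\sim P$, and call the resulting score $\ell^{(i)}$. Put
\[
\omega=\frac1m\sum_{j=1}^m(u_j-e^{2L})^+\in[0,1].
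\]
Then $\frac1m\sum_jv_j=1-(1-\eps)\omega$, so
\begin{equation}\label{eq:omega}
\ell^{(i)}\ge\log v_1+(1-\eps)\omega .
\end{equation}
The term $\omega$ compensates for the last term of \eqref{eq:elem1}. To verify this, condition on $f_i$, and let $\bar\Lambda=\frac1m\sum_j\Lambda(V_j)$. Since $\Lambda\le e^L$ on $\Gamma$, symmetry gives
\[
\Ex\big(\ind\Gamma(X)e^{-L}(u_1-e^{2L})^+\mid f_i\big)\le\int\omega\,dQ^m,\qquad\Ex(\omega\mid f_i)=\int\omega\bar\Lambda\,dQ^m .
\]
Write $\Lambda=\Lambda\ind\Gamma+\Lambda\ind{\Gamma^c}$. Under $Q$, the first part has variance at most $e^L$ and the second has mean $P(\Gamma^c)$. Thus
\[
\int\omega(1-\bar\Lambda)\,dQ^m\le\frac12\int|\bar\Lambda-1|\,dQ^m\le\frac12\sqrt{\frac{e^L}m}+P(\Gamma^c)\le\frac1{2n}+\frac1{n^2}.
\]
In \eqref{eq:omega}, use \eqref{eq:elem1} on $\{X\in\Gamma\}$ and $\log v_1\ge-\log n$ on its complement. We obtain
\[
\Ex\,\ell^{(i)}\ge(1-\eps)\,\Ex\big(\ind\Gamma(X)\,a(U_i(X)^{1/a}-1)\big)-\frac1{2n}-\frac{1+\log n}{n^2}.
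\]
By \eqref{eq:transfer} with $\psi=\ind\Gamma\log U_i$, and by \eqref{eq:small}, the expectation on the right is at least
\[
\Ex\log U_i(H_i)-a\lambda_i-\frac{1.4}{\pi n}.
\]
Sum over $i$, apply Lemma~\ref{lem:potential}, and use $(1+\log n)/n\le0.7$. The result is
\[
n\,\Ex_P(\delta_P(\bY_0)\mid\calE)\ge(1-\eps)\,\Ex_P(\Phi\mid\calE)-\log\frac1\pi-\frac6\pi,
\]
where $\Phi=\Phi(Y_1,\dots,Y_n)$. Multiplying by $\pi/n$ and using $\pi\log(1/\pi)\le1$ gives
\begin{equation}\label{eq:event}
\Ex_P\big(\ind\calE\,\delta_P(\bY_0)\big)\ge\Ex_P\Big(\ind\calE\,\frac{(1-\eps)\Phi}n\Big)-\frac7n .
\end{equation}
This also holds when $\pi=0$.

Because of the initial permutation, $\delta_P$ is a symmetric function. We may therefore take $\calE=\{\delta_P<\rho\}$. For $\rho=\infty$, \eqref{eq:event} is the claim. For finite $\rho$, add $\rho P^w(\calE^c)$ to both sides. The left side becomes $\Ex_P\min\{\delta_P,\rho\}$, and the right side is then at least $\Ex_P\min\{(1-\eps)\Phi/n,\rho\}-7/n$. \qed

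\subsection{Proofs of Lemma~\ref{lem:state} and Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:state}]
Let $\sigma_t$ be the memory state after time $t$, and let $\tau^\sigma$ be the run length from state $\sigma$. Call $\sigma$ \emph{quiet} if $\Pb_Q(\tau^\sigma\le n)\le n/\gamma$. We claim that, for some $\nu$, the event $\{T\ge\nu,\ \sigma_{\nu-1}\text{ is quiet}\}$ has positive $\Pb_\infty$-probability. This is trivial if $n\ge\gamma$. If $n<\gamma$ and the claim fails, then $\Pb_\infty(T>jn)\le(1-n/\gamma)^j$ for all $j\ge0$, with strict inequality for $j=1$. This gives $\Ex_\infty T\le n\sum_{j\ge0}\Pb_\infty(T>jn)<\gamma$, a contradiction.

Fix such a $\nu$. For each $P$, the definition of Lorden's delay shows that $\sigma=\sigma_{\nu-1}$ satisfies
\begin{equation}\label{eq:state}
\Ex_P\,\tau^\sigma\le\delay T
\end{equation}
almost surely on $\{T\ge\nu\}$. The pairs $(dP/dQ,\delay T)$ with $\delay T<\infty$ form a subset of the separable metric space $L^1(Q)\times\bbR$. Choose a countable dense set of these pairs, and a quiet state $\sigma$ that satisfies \eqref{eq:state} for all of them. The map $P\mapsto\Ex_P\tau^\sigma=\sup_N\Ex_P\min\{\tau^\sigma,N\}$ is lower semicontinuous in total variation. Hence \eqref{eq:state} holds for every $P$.
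\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $T$ on $x_1,\dots,x_n$ from the state given by Lemma~\ref{lem:state}, and return it to that state after every alarm. Let $N$ be the number of alarms, and put
\[
\Phi=b_0N-\log2 .
\]
Under $Q$ the times between alarms are i.i.d., so $\Pb_Q(N\ge j)\le(n/\gamma)^j$. Thus $\Ex_Qe^{b_0N}\le\sum_{j\ge0}2^{-j}=2$, and $\Phi$ is a block statistic with $B=b_0n$. Use the predictor of Theorem~\ref{thm:core}(i). Its window is at most $(3L/\eps+2)n\le8Ld/\eps^2$, and its cost is as stated by \eqref{eq:par}.

Fix $P$. Let $y=n/\delay T\ge1/\eps$ and $j=\lceil y/\eps\rceil$. Under $P$, the times between alarms are i.i.d.\ with mean at most $\delay T$, and $N'=\min\{N+1,j\}$ is a stopping time for this sequence. If $N<j$, the first $N'$ of these times sum to more than $n$. Wald's identity therefore gives $\Ex_PN'\ge y\,\Pb_P(N<j)$. Also $\Ex_PN'\ge j\,\Pb_P(N\ge j)$. Together these imply $(1/y+1/j)\,\Ex_PN'\ge1$, so
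\[
\Ex_P\min\{N,j\}\ge\Ex_PN'-1\ge\frac y{1+\eps}-1\ge(1-2\eps)y .
\]
Apply Theorem~\ref{thm:core}(i) with $\rho=(1-\eps)b_0j/n$. Since $b_0y\ge1/\eps$,
\[
\mu:=\Ex_P\min\{\delta_P,\rho\}\ge\frac{(1-3\eps)b_0y-8}{n}\ge(1-11\eps)\frac{b_0}{\delay T}.
\]
This proves \eqref{eq:maindrift}. As $11\eps\le1/2$ and $j\le2y/\eps$, it also gives
\[
\frac1\mu\le(1+22\eps)\frac{\delay T}{b_0}\le2d,\qquad\frac\rho\mu\le\frac4\eps .
\]
By Lemma~\ref{lem:cusum},
\[
\delay{\widehat T_b}\le(1+22\eps)\frac b{b_0}\delay T+2d\Big(2L+\log\frac1\eps\Big)+\frac{32Ld}{\eps^3}.
\]
The middle term is at most $Ld/\eps^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loss}}\label{app:loss}

Apply Lemma~\ref{lem:state} to each $T_j$ with horizon $N$. Let $\tau_j$ be the resulting run lengths on a common data sequence. For $n\le N$ define
\[
C_n=\#\{j\le J:\tau_j\le n\},\qquad\Phi_n=C_n-\log(1+JN).
\]
If $C_n\ge1$, some $j\ge C_n$ has $\tau_j\le N$. Hence $e^{C_n}\le1+\sum_je^j\ind{\{\tau_j\le N\}}$, and $\Ex_Qe^{C_n}\le1+JN$. Thus $\Phi_n$ satisfies \eqref{eq:block} with $B=J$. By \eqref{eq:DV}, $\Delta_n:=nI_P-\Ex_P\Phi_n\ge0$.

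Summing over $n$ lets us use the mean delays without any control of their fluctuations. By Jensen's inequality and $J\ge NI_P$,
\begin{align*}
\sum_{n=1}^N\Ex_PC_n&=\sum_{j=1}^J\Ex_P(N+1-\tau_j)^+\ge\sum_{j=1}^J\Big(N+1-\frac{j+r}{I_P}\Big)^+\\
&\ge\#\{(j,n):\ 1\le j\le J,\ 1\le n\le N,\ j+r\le nI_P\}\ge\sum_{n=1}^N(nI_P-r-1).
\end{align*}
Therefore $\sum_{n\le N}\Delta_n\le N(r+1+\log(1+JN))$.

The predictor draws $n\in\{3,\dots,N\}$ with probability proportional to $n$, and applies Theorem~\ref{thm:core}(ii) to $\Phi_n$. This is permitted because $\calP(L,N)\subset\calP(L,n)$. Since $\sum_{n=3}^Nn\ge N^2/3$,
\[
\calR_P\le\frac{3}{N^2}\sum_{n=3}^N5(\Delta_n+7)\le\frac{15(r+8+\log(1+JN))}N .
\]
This is the claimed bound. \qed

\subsection{Proofs of Theorems~\ref{thm:first} and \ref{thm:second}}\label{app:equiv}

In both theorems, (c) trivially implies (a). By Jensen's inequality, $I_P\le\log M$. We write $I_*=\inf_{P\in\calP_k}I^*_P$.

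\begin{proof}[Proof of Theorem~\ref{thm:first}]
It suffices to consider $\eps\le1/22$.

Assume (a). Let $\log\gamma$ be a sufficiently large polynomial in $k$, and put $d=\lceil2\log\gamma/I_*\rceil$. Then $\delay{T_\gamma}\le(1+2\eps)\log\gamma/I_P^*\le d$ for all $P$, and $b_0\ge(1-\eps)\log\gamma\ge1$ in Theorem~\ref{thm:main}. Take $L=2\log(Mn^2)$ as in \eqref{eq:chi}. Then $n$ and $e^L$ are polynomial in $k$, and so are the window and cost of the predictor. By \eqref{eq:maindrift}, its drift is at least $(1-14\eps)I_P^*$. Since $\eps$ is arbitrary, (b) follows.

Assume (b). Replace the score by $\min\{\ell,\ell_{\max}\}$, where $\ell_{\max}=\log(M/(\eps I_*)^2)$. By \eqref{eq:trunc}, the new drift is at least $(1-2\eps)I^*_P$. Lemma~\ref{lem:cusum} with $\rho=\log M$ gives
\[
\delay{\widehat T_{\log\gamma}}\le\frac{\log\gamma+\ell_{\max}+w\log M}{(1-2\eps)I_P^*},
\]
which proves (c).
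\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Assume (a), and fix $w$. Let $N\ge3$ be the largest integer with $(L+\log N+2)N\le w$, where $L=2\log(MN^2)$. If there is no such $N$, or if $N<\kappa$, then $w=\Ot(\kappa)$. In that case the score $\ell=0$ suffices, since its loss is $I_P\le\log M$.

Otherwise $w=\Ot(N)$ and $N\ge\kappa$. Apply Theorem~\ref{thm:loss} to the procedures in (a) with $\gamma=e^j$, for $j\le J=\lceil N\log M\rceil$. Its delay condition holds with $r=\Ot(\kappa^\beta N^{1-\beta})$. The resulting loss is $\Ot((\kappa/N)^\beta)=\Ot((\kappa/w)^\beta)$, which proves (b).

Assume (b). We follow the argument of \cite{HPK}, except for the treatment of the overshoot. Let $b=\log\gamma$. Choose a power of two $W=2^{K-1}$ that exceeds $\kappa+b$ by a sufficiently high power of $\log(2k+b)$. Then $W=\Ot(\kappa+b)$, and there is $r=\Ot(\kappa^\beta W^{1-\beta})$ such that the predictor with window $w\le W$ has loss at most $r/w$, and
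\begin{equation}\label{eq:W}
(r+2)/W\le I_P/4 .
\end{equation}
Let $\ell_t^{(w)}$ be the scores of the $K$ predictors with windows $w=1,2,4,\dots,W$. Starting from uniform weights, define
\[
\ell_t=\log\sum_w\pi_t^{(w)}e^{\ell_t^{(w)}},\qquad\pi_{t+1}^{(w)}=\Big(1-\frac1W\Big)\pi_t^{(w)}e^{\ell_t^{(w)}-\ell_t}+\frac1{KW},
\]
and use $\ell_t$ in \eqref{eq:cusum}. The cost is $\poly(k,b)$. The proof of Lemma~\ref{lem:cusum} shows that the ARL is at least $\gamma$.

Every weight lies in $[1/(KW),1]$, and $-\log(1-1/W)\le2/W$. Hence, for every $w$ and every time interval,
\begin{equation}\label{eq:FS}
\sum_t\ell_t\ge\sum_t\big(\ell_t^{(w)}-2/W\big)-\log(KW).
\end{equation}
For $j\ge1$, let $w(j)$ be the largest window not exceeding $j$, and let $\ell'_j=\ell_{\nu+j}^{(w(j))}$. These scores use only post-change data. Let $\tau$ be the first $j$ with
\[
\sum_{i\le j}(\ell_i'-2/W)>b+K\log(KW).
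\]
Apply \eqref{eq:FS} on the at most $K$ intervals on which $w(j)$ is constant. It follows that the procedure stops by time $\nu+\tau$, so its delay is at most $1+\Ex\tau$.

Put $\tau'=\min\{\tau,N\}$ for an integer $N$, and $x=\Ex\tau'$. The conditional loss $\varrho_j=I_P-\Ex(\ell'_j\mid\calF_{\nu+j-1})$ is nonnegative. It depends only on the last $W$ observations, so it is independent of the event $\{\tau'+W\ge j\}$. Therefore
\[
\Ex\sum_{j\le\tau'}\varrho_j\le\sum_{j\ge1}\Pb(\tau'+W\ge j)\frac r{w(j)}\le r(K-1)+\frac{r(x+1)}W\le rK+\frac{rx}W .
\]
For the overshoot, the Cauchy--Schwarz inequality and \eqref{eq:valid} give $\Ex(e^{\ell'_j/2}\mid\calF_{\nu+j-1})\le\sqrt M$. Thus
\[
\Ex\,\ell'_{\tau'}\le2\log\Ex\sum_{j\le\tau'}e^{\ell_j'/2}\le\log M+2\log x .
\]
Since $\Ex\sum_{j\le\tau'}\ell'_j=I_Px-\Ex\sum_{j\le\tau'}\varrho_j$, we conclude that
\begin{equation}\label{eq:x}
I_Px\le b+K(r+\log(KW))+\log M+\frac{(r+2)x}W+2\log x .
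\end{equation}
Use \eqref{eq:W} and $2\log x\le I_Px/4+2\log(8/I_P)$ in \eqref{eq:x}. This shows that $x=\Ot(W)$, uniformly in $N$. Substituting this bound into the right side of \eqref{eq:x} gives $I_Px\le b+\Ot(r+1)$. Letting $N\to\infty$ proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

Let $b_1=\log(\gamma/n)$. We may assume $b_1\ge32$, since otherwise $\hat\theta=0$ suffices. With $\tau$ from Lemma~\ref{lem:state}, put
\[
\Phi=b_1\ind{\{\tau\le n\}}-\log2 .
\]
Then $\Ex_Qe^\Phi\le1$, and Markov's inequality gives $\Ex_{P_\theta}\Phi\ge b_1/2-\log2$.

We first split each observation into $h=\lceil64nA^4\rceil$ weaker ones, a standard device; see e.g.\ \cite{BBH}. Given $X\sim P_\theta$, draw independent standard Gaussian vectors $G_1,\dots,G_h$, and let $\bar G$ be their average. The vectors $X/\sqrt h+G_j-\bar G$ are i.i.d.\ from $P_{\theta'}$, where $\theta'=\theta/\sqrt h$. Their sum is $\sqrt hX$. We may thus regard $\Phi$ as a block statistic of $nh$ observations for the pair $(Q,P_{\theta'})$.

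Let $\Lambda=dP_{\theta'}/dQ$ and $s=\norm{\theta'}\le1/8$. Under $P_{\theta'}$, the variable $\log\Lambda$ has law $\calN(s^2/2,s^2)$. With $t=1/(2s^2)\ge1$,
\[
\Ex_{P_{\theta'}}\big(\ind{\{\log\Lambda>1\}}\log\Lambda\big)\le\Ex_{P_{\theta'}}e^{t(\log\Lambda-1)}\le e^{t^2s^2-t}=e^{-1/(4s^2)}\le(nh)^{-2},
\]
because $1/(4s^2)\ge h/(4A^2)\ge2\sqrt{nh}$. Hence $P_{\theta'}\in\calP(1,nh)$.

Apply Theorem~\ref{thm:core}(i) with $L=1$, $\eps=1/2$ and $\rho=\infty$. The window consists of $7nh$ split observations, which come from $7n$ original ones. The score satisfies $-\log2\le\ell\le3$, and its drift satisfies
\begin{equation}\label{eq:gdrift}
\bar\delta_{P_{\theta'}}\ge\frac{b_1/4-7.35}{nh}.
\end{equation}

Fix the window $\by$. Let $g(x)$ be the mean of $\ell(\by,x)$ over the internal randomness, and let $v=\Ex_Q(g(X)X)$. Write $\norm\cdot_Q$ for the norm of $L^2(Q)$. We have $\Ex_Qe^g\le1$, and $e^u\ge1+u+u^2/4$ for $u\ge-\log2$. Hence $\Ex_Qg\le-\norm g_Q^2/4$. Bessel's inequality gives $\norm v\le\norm g_Q$. Also
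\[
\norm{\Lambda-1-\langle\theta',X\rangle}_Q^2=e^{s^2}-1-s^2\le s^4 .
\]
Therefore
\[
\delta_{P_{\theta'}}(\by)=\Ex_Q(g\Lambda)\le\langle\theta',v\rangle-\tfrac14\norm g_Q^2+s^2\norm g_Q\le\langle\theta',v\rangle-\tfrac18\norm v^2+2s^4 .
\]
For $\tilde\theta=\sqrt h\,v/4$, it follows that
\begin{equation}\label{eq:gain}
\norm\theta^2-\norm{\tilde\theta-\theta}^2=\frac h2\Big(\langle\theta',v\rangle-\frac18\norm v^2\Big)\ge\frac h2\,\delta_{P_{\theta'}}(\by)-\frac1{64n},
\end{equation}
where we used $hs^4\le A^4/h\le1/(64n)$.

Finally, estimate $v$ by the average $\hat v$ of $2nhk$ independent copies of $\ell(\by,X)X$ with $X\sim Q$, and set $\hat\theta=\sqrt h\,\hat v/4$. Given the window, $\hat\theta$ has mean $\tilde\theta$ and total variance at most $\frac h{16}\cdot\frac{9k}{2nhk}=\frac9{32n}$. Taking expectations in \eqref{eq:gain} and using \eqref{eq:gdrift}, we obtain
\[
\norm\theta^2-\Ex_{P_\theta}\norm{\hat\theta-\theta}^2\ge\frac1n\Big(\frac{b_1}8-3.675-\frac1{64}-\frac9{32}\Big)\ge\frac{b_1-32}{8n},
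\]
as claimed. \qed

\end{document}
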